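\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}

\title{Exact bosonization of spin systems in any dimension\\
with a quartic Hamiltonian and no constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We represent a lattice of spins of arbitrary length by ten unconstrained
bosons per site. The spin operators are Hermitian and bilinear in the bosons,
and for pair exchange the Hamiltonian is a polynomial of degree four. Traces
over the whole Fock space converge absolutely and equal the partition function
and correlators of the spins at every positive temperature. The price is a
non-Hermitian on-site term. We show that this price cannot be avoided and that
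the degree cannot be lowered. On a finite lattice, with a sufficiently large
auxiliary on-site repulsion, the ordinary Feynman series about any gapped
quadratic Hamiltonian is Borel summable to the exact spin result.
\end{abstract}

\noindent Key words: spin operators, bosonization, unphysical states,
Borel summation

\noindent PACS numbers: 05.30.Jp; 75.10.Jm

\section{Introduction}

One asks two things of a bosonic description of spins. It should lead to an
ordinary diagram technique, with Wick's theorem and a short list of vertices.
It should also need no local constraint, because the Gaussian states used to
describe ordered phases obey such a constraint only on average. The familiar
schemes meet one of these demands at the expense of the other.

The representations of Holstein and Primakoff~\cite{HP}, Dyson and
Maleev~\cite{DM} and Schwinger~\cite{Sch} hold on a subspace of the Fock space.
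So does the finite normal-ordered form of the Holstein--Primakoff operators
\cite{Vogl,KH}: the unphysical states decouple, but they still contribute to
traces. The fully projected operators of Ref.~\cite{LXW} are infinite series.
Ilinskaia and Ilinski~\cite{II98}, building on Refs.~\cite{AT,Ch,II95}, removed
the constraint by filling the Fock space with identical copies of the spin
space. Their Hamiltonian has infinitely many vertices, and their partition
function contains an infinite factor.

Finite and exact schemes are known if fermions are admitted. Popov and
Fedotov~\cite{PF} cancel the unphysical fermionic states by an imaginary
chemical potential. Prokof'ev and Svistunov~\cite{PS} extended this to general
systems with finitely many states per site by means of non-Hermitian on-site
terms. Bar'yakhtar, Krivoruchko and Yablonskii~\cite{BKY} cancel the unphysical
Dyson--Maleev states with a pseudofermion; there $S^+$ and $S^-$ are not adjoint
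to each other and one axis is singled out. Ref.~\cite{IKK} remarks that this
device has no natural counterpart for Schwinger bosons. Indeed, one would have
to cancel infinitely many inequivalent spin multiplets, each separately, with
finitely many coupling constants.

In this paper we carry out such a cancellation with bosons alone. We add to the
Hamiltonian one explicit on-site polynomial of degree four, which commutes with
all the spin operators. The unconstrained traces then equal the spin traces
(Theorem~\ref{main}). To our knowledge no exact, purely bosonic and
constraint-free representation with finitely many vertices was known before.
Proposition~\ref{opt} shows in what sense ours is optimal, and
Theorem~\ref{borel} shows that its diagram series determines the exact answer.
The idea of cancelling unphysical states by a complex on-site term belongs to
Refs.~\cite{PF,PS}. The new ingredient is a displaced oscillator whose frequency
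depends on conserved occupation numbers. Its trace supplies roots of unity of
unbounded order, although its Hamiltonian is a fixed polynomial.

\section{Embedding of spins in an unconstrained bosonic space}

In this section we split the bosonic space into spin multiplets and find weights
for them which add up to zero for every spin length except the required one,
$S\ge\frac12$. The next section produces these weights from a Hamiltonian.

We begin with one site and take two flavours of Schwinger bosons $b_{\alpha f}$,
where $\alpha=\uparrow,\downarrow$ and $f=1,2$. With
$n_f=\sum_\alpha b^\dagger_{\alpha f}b_{\alpha f}$ we put
\begin{equation}\label{spin}
\mathbf S=\frac12\sum_{f,\alpha,\alpha'}b^\dagger_{\alpha f}\,
\boldsymbol\sigma_{\alpha\alpha'}\,b_{\alpha' f},\qquad
n=n_1+n_2,\qquad t=\frac{n_1-n_2}{2}.
\end{equation}
Let $\mathcal H_j$ be the space of a spin $j$. The states with given $n_1,n_2$
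form $\mathcal H_{n_1/2}\otimes\mathcal H_{n_2/2}
=\bigoplus_{j=|t|}^{n/2}\mathcal H_j$. Hence the Fock space of the four bosons is
\[
\bigoplus_{j=0,\frac12,1,\dots}\ \bigoplus_{r=0}^{\infty}\
\bigoplus_{t=-j}^{j}\mathcal H_j,\qquad n=2j+2r .
\]
We add three spinless bosons $c_1,c_2,c_3$ and write
\[
m=c_1^\dagger c_1+c_2^\dagger c_2,\qquad
t'=\tfrac12(c_1^\dagger c_1-c_2^\dagger c_2),\qquad k=c_3^\dagger c_3 .
\]
The copies of $\mathcal H_j$ are now labelled by $\nu=(r,t,m,t',k)$, where $t'$
runs from $-m/2$ to $m/2$ in unit steps.

Two elementary facts will be used. First, for positive integers $N$ and $M$,
\begin{equation}\label{roots}
\sum_{t=-(N-1)/2}^{(N-1)/2}e^{2\pi iMt/N}=
\begin{cases}(-1)^{(N-1)M/N}N,& N\text{ divides }M,\\ 0,&\text{otherwise.}
\end{cases}
\end{equation}
Second, for $U\ge1$ the function
\[
\Theta(\zeta)=\sum_{k=0}^{\infty}(-\zeta)^k e^{-Uk(k-1)}
\]
has exactly one zero $\xi$ in the disc $|\zeta|<2$. This follows from Rouch\'e's
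theorem, since on the boundary
$|\Theta(\zeta)-(1-\zeta)|\le\sum_{k\ge2}2^ke^{-k(k-1)}<1\le|1-\zeta|$.
The zero is real by uniqueness, and it is positive because $\Theta>0$ for
$\zeta\le0$.

Put $D_0=2S+1$ and $D=n+2m+1$, fix a prime $p\ge D_0$, and define
\begin{equation}\label{table}
\begin{array}{c|ccc}
l&\omega_l&X_l&M_l\\ \hline
1&m+1&t'&2\\
2&D&t&D_0\\
3&D+p-D_0&k&(p-1)!
\end{array}
\end{equation}
Note that $\omega_l\ge1$ always. Finally let
\begin{equation}\label{W}
W=U\bigl[(D-D_0)^2+k(k-1)\bigr]+\epsilon m-k\ln\xi,\qquad
\epsilon=\ln\frac{2}{1+e^{-1}}>0 .
\end{equation}
To the copy $\nu$ of $\mathcal H_j$ we assign the weight
\begin{equation}\label{weight}
w(j,\nu)=(-1)^k e^{-W}\prod_{l=1}^{3}
\frac{\exp(2\pi iM_lX_l/\omega_l)}{1-e^{-\omega_l}} .
\end{equation}

\begin{lemma}\label{cancel}
For every $j$ one has $\sum_\nu w(j,\nu)=z\,\delta_{jS}$, where
\begin{equation}\label{z}
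z=\frac{(-1)^{2S}D_0\,\Theta(\xi e^{-2\pi i/p})}
{(1-e^{-1})(1-e^{-D_0})(1-e^{-p})}\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
The factor $e^{-W}$ is Gaussian in $r,m,k$, so the sum converges absolutely and
may be taken in any order.

The label $t'$ occurs only in the factor $l=1$. By (\ref{roots}) with $N=m+1$ and
$M=2$, the sum over $t'$ equals $1$ for $m=0$, equals $-2$ for $m=1$, and vanishes
for $m\ge2$. Our choice of $\epsilon$ then gives
\[
\frac{e^{-\epsilon m}}{1-e^{-(m+1)}}\sum_{t'}e^{4\pi it'/(m+1)}
=\frac{\delta_{m0}-\delta_{m1}}{1-e^{-1}} .
\]
The remaining factors, summed over $k$, are
\[
g(D,t)=e^{-U(D-D_0)^2}\,\frac{e^{2\pi iD_0t/D}}{1-e^{-D}}\,
\frac{\Theta\bigl(\xi e^{2\pi i(p-1)!/\omega_3}\bigr)}{1-e^{-\omega_3}} .
\]
They depend on $r$ and $m$ only through $D=2j+1+2(r+m)$. The sum over $r$ and $m$
therefore telescopes:
\[
\sum_{r\ge0}\bigl[g(2j+1+2r,t)-g(2j+3+2r,t)\bigr]=g(2j+1,t).
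\]

We are left with $D=2j+1$, which is exactly the number of values of $t$. By
(\ref{roots}) the sum over $t$ vanishes unless $D$ divides $D_0$. This removes
all $j>S$. If $j<S$, then $1\le\omega_3\le p-1$. Thus $\omega_3$ divides
$(p-1)!$, and $g$ contains the factor $\Theta(\xi)=0$.

If $j=S$, the sum of the phases over $t$ is $(-1)^{2S}D_0$ and $\omega_3=p$.
Wilson's theorem, $(p-1)!\equiv-1\pmod p$, gives (\ref{z}). The point
$\xi e^{-2\pi i/p}$ lies in the disc $|\zeta|<2$ and differs from $\xi$, so
$z\neq0$.
\end{proof}

The telescoping step subtracts one infinite tower of states from another, as the
pseudofermion does in Ref.~\cite{BKY}. Here the two-valued variable and its minus
sign are themselves made of bosons.

\section{Quartic bosonic form of the spin Hamiltonian}

The weights (\ref{weight}) have occupation numbers in the denominators of their
phases. To obtain them from a polynomial, consider the displaced oscillator
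$\Phi=\omega d^\dagger d+Xd^\dagger+Yd$ with $\omega>0$ and complex $X,Y$.
Differentiation with respect to $s$ verifies the standard formula
\[
e^{-s\Phi}=e^{XY(s-\eta)/\omega}\,e^{-\eta Xd^\dagger}
e^{-s\omega d^\dagger d}e^{-\eta Yd},\qquad \eta=\frac{1-e^{-s\omega}}{\omega}.
\]
At $s=1$ the trace, evaluated with coherent states, is
\begin{equation}\label{osc}
\Sp e^{-\Phi}=e^{XY(1-\eta)/\omega}\int\frac{d^2\zeta}{\pi}\,
e^{-\eta(\omega|\zeta|^2+X\bar\zeta+Y\zeta)}
=\frac{e^{XY/\omega}}{1-e^{-\omega}} .
\end{equation}
We therefore introduce three more bosons $d_1,d_2,d_3$, which makes ten in all.
Reading (\ref{table}) and (\ref{W}) as operators, we define
\begin{equation}\label{G}
\begin{split}
G&=W+\sum_{l=1}^3\omega_l\,d_l^\dagger d_l+B,\\
B&=i\pi k+\ln z+\sum_{l=1}^3\bigl(X_l\,d_l^\dagger+2\pi iM_l\,d_l\bigr),
\end{split}
\end{equation}
with any branch of $\ln z$. The operator $G$ has degree four and commutes with
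$\mathbf S$. Its quartic terms are real density--density interactions. Only $B$,
of degree three, is non-Hermitian.

Now take any finite set of sites $x$ and the spin Hamiltonian
\begin{equation}\label{H}
H=\sum_{x,y}\mathbf S_x\cdot J_{xy}\mathbf S_y+\sum_x\mathbf h_x\cdot\mathbf S_x .
\end{equation}
The fields $\mathbf h_x$ are real, and $J_{xy}=J_{yx}^{T}$ are real $3\times3$
matrices; $x=y$ is allowed. Put $J=\max_x\sum_y|J_{xy}|$, where $|J_{xy}|$ is the
sum of the absolute values of the entries. The auxiliary bosonic system at inverse
temperature $\beta$ has the Hamiltonian $K/\beta$, where
\begin{equation}\label{K}
K=\beta H+\sum_xG_x
\end{equation}
and the spins in $H$ are given by (\ref{spin}). Below, $\Sp$ is the trace over the
whole Fock space and $\Sp_S$ is the trace over the original spins of length $S$.

\begin{theorem}\label{main}
Let $U\ge\beta J+80$. Then $e^{-sK}$ is of trace class for $s>0$, and
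\[
\Sp e^{-K}=\Sp_S e^{-\beta H}.
\]
More generally, let $O_1,\dots,O_q$ be polynomials in the spin operators, and let
$s_0,\dots,s_q$ be positive with sum $1$. Then
\begin{multline}\label{corr}
\Sp\bigl(e^{-s_0K}O_1e^{-s_1K}\cdots O_qe^{-s_qK}\bigr)\\
=\Sp_S\bigl(e^{-s_0\beta H}O_1e^{-s_1\beta H}\cdots O_qe^{-s_q\beta H}\bigr),
\end{multline}
and the operator on the left is of trace class.
\end{theorem}

The proof needs a stability bound, which we give in a form that also serves the
next section. Let $\N$ be the total number of bosons, and write
$O^{(a)}=e^{a\N}Oe^{-a\N}$. Operator inequalities refer to expectations in vectors
with finitely many particles. The letter $C$ denotes positive constants, which may
depend on the lattice and on the fixed parameters. We call $K_0$ a
\emph{reference Hamiltonian with gap parameter} $\kappa\in(0,1]$ if it is a
Hermitian polynomial of degree two and $K_0\ge\kappa\N-C$. We put
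$K_\lambda=(1-\lambda)K_0+\lambda K$.

\begin{lemma}\label{stab}
If $U\ge\beta J+80/\kappa$, there are $R\in(1,2]$ and $\gamma\in(0,\frac14]$ such that
\[
\re K_\lambda^{(a)}\ge\gamma\N-C
\]
uniformly for $0\le a\le2\gamma$ and complex $\lambda$ in the disc
$|\lambda|^2\le R\re\lambda$.
\end{lemma}

\begin{proof}
On each site let $\mu=n+m+k$, and put $\M=\sum_x\mu_x^2$. We have
\[
(D-D_0)^2+k(k-1)\ge\tfrac12(n+2m)^2+\tfrac12k^2-4S^2-\tfrac12
\ge\tfrac14\mu^2-C .
\]
At fixed $n$ each spin component has norm at most $n/2$, so the exchange term in
$\beta H$ is at least $-\beta J\M/4$. The field term, $\sum_xk_x\ln\xi$ and
$\sum_x\mu_x$ grow only linearly in the $\mu_x$, and together they are bounded by
$2\M+C$. Since $\omega_l\ge1$ and $(U-\beta J)/4-2\ge18/\kappa$, the Hermitian
operator $A=K-\sum_xB_x$ satisfies
\begin{equation}\label{A}
A\ge\N+\frac{18}{\kappa}\M-C .
\end{equation}
It commutes with $\N$, so $A^{(a)}=A$.

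Write $\rho=\re\lambda$ and assume $|\lambda|^2\le2\rho$ and $0\le a\le\frac12$.
Then $|1-\lambda|\le1$ and $e^a\le2$. In $B^{(a)}$ the operators $d_l^\dagger$ and
$d_l$ acquire the factors $e^a$ and $e^{-a}$. In a normalized state the
Cauchy--Schwarz inequality gives
\begin{align*}
2|\lambda|\,|\langle X_ld_l^\dagger\rangle|
&\le\frac\kappa8\langle d_l^\dagger d_l\rangle
+\frac8\kappa|\lambda|^2\langle X_l^2\rangle,\\
2\pi M_l|\lambda|\,|\langle d_l\rangle|
&\le\frac\kappa8\langle d_l^\dagger d_l\rangle+C,\\
\pi|\lambda|\langle k\rangle&\le|\lambda|^2\langle k^2\rangle+C .
\end{align*}
Using $\sum_lX_l^2\le\mu^2$ and $|\lambda|^2\le2\rho$, we obtain
\begin{equation}\label{B}
\Bigl|\lambda\sum_x\langle B_x^{(a)}\rangle\Bigr|
\le\frac\kappa4\langle\N\rangle+\frac{18}{\kappa}\rho\langle\M\rangle+C .
\end{equation}

Since $K_0$ has degree two, there is a constant $C_0$ with $K_0\le C_0(\N+1)$ and
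$|\langle K_0^{(a)}-K_0\rangle|\le C_0a\langle\N+1\rangle$. Combining this with
(\ref{A}) and (\ref{B}) yields
\[
\re K_\lambda^{(a)}\ge(1-\rho)K_0+\rho\N-(\kappa/4+C_0a)\N-C .
\]
Choose $R\in(1,2]$ with $(R-1)C_0\le\kappa/4$. For $0\le\rho\le R$ the first two
terms are then at least $\frac34\kappa\N-C$; one uses the lower bound on $K_0$ when
$\rho\le1$ and the upper bound when $\rho>1$. It remains to take
$\gamma\le\kappa/4$ with $2\gamma C_0\le\kappa/4$.
\end{proof}

Let $P_L$ project onto $\N\le L$, and put
\[
E_{\lambda,L}(s)=P_L\exp(-sP_LK_\lambda P_L),\qquad
\|O\|_{a\to a'}=\|e^{a'\N}Oe^{-a\N}\| .
\]
The vector $\phi(s)=e^{(a+\gamma s)\N}E_{\lambda,L}(s)e^{-a\N}\psi$ solves the
finite-dimensional equation
$\phi'=(\gamma\N-P_LK_\lambda^{(a+\gamma s)}P_L)\phi$. Lemma~\ref{stab} gives
$(\|\phi\|^2)'\le2C\|\phi\|^2$, and hence
\begin{equation}\label{gain}
\|E_{\lambda,L}(s)\|_{a\to a+\gamma s}\le e^{Cs},\qquad
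0\le a\le a+\gamma s\le2\gamma,
\end{equation}
uniformly in $L$ and in $\lambda$ in the disc.

\begin{proof}[Proof of Theorem~\ref{main}]
Apply the preceding bounds with $K_0=\N$, $\kappa=1$ and $\lambda=1$. The Fock
space is the orthogonal sum of the blocks
$\bigl(\bigotimes_x\mathcal H_{j_x}\bigr)\otimes\mathcal F_d$, labelled by
$\{j_x,\nu_x\}$, where $\mathcal F_d$ is the Fock space of all the $d$ bosons.
Both $K$ and the spin operators preserve each block. In a block, $H$ is a matrix
acting on the first factor, and $\sum_xG_x$ is a constant plus independent
oscillators of the form $\Phi$ acting on the second.

The terms linear in $d,d^\dagger$ have relative bound zero with respect to
$\sum\omega d^\dagger d$. So in each block $-K$ generates a semigroup, and the
finite-particle vectors form a core \cite[Sec.~III.2]{EN}. By Lemma~\ref{stab} all
these semigroups are bounded by the same $e^{Cs}$. Their direct sum is $e^{-sK}$,
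and the finite-particle vectors are a core for its generator.

Semigroups with a common bound $e^{Cs}$ converge strongly if their generators
converge on a core of the limiting generator (the Trotter--Kato theorem
\cite[Sec.~III.4]{EN}). Therefore $E_{1,L}(s)\to e^{-sK}$ strongly, and
(\ref{gain}) holds for $e^{-sK}$ as well. For $0<s\le1$ this shows that $e^{-sK}$
is $e^{-\gamma s\N}$ times a bounded operator. Thus $Oe^{-sK}$ is of trace class
for every polynomial $O$, and so is the product in (\ref{corr}).

We may now sum the trace block by block. By (\ref{osc}) and (\ref{G}), the trace
over $\mathcal F_d$ is $\prod_xz^{-1}w(j_x,\nu_x)$. The left side of (\ref{corr})
is therefore
\[
\sum_{\{j_x\}}\Sp_{\{j_x\}}\bigl(e^{-s_0\beta H}O_1\cdots O_qe^{-s_q\beta H}\bigr)
\prod_x\Bigl(z^{-1}\sum_{\nu}w(j_x,\nu)\Bigr),
\]
where $\Sp_{\{j_x\}}$ is the trace for spins of lengths $j_x$. By
Lemma~\ref{cancel} the last product equals $\prod_x\delta_{j_xS}$.
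\end{proof}

The repulsion $U$ is finite and the result does not depend on it. Multispin
interactions can be treated in the same way. If $H$ is a Hermitian polynomial of
degree $\ell>2$ in the spins, add $(D-D_0)^{2\ell}$ to $W$. This multiplies
$g(D,t)$ by a function of $D$ equal to $1$ at $D_0$, so Lemma~\ref{cancel} is
unchanged. The new term dominates $\beta H$, so Lemma~\ref{stab} holds with $J=0$.
Theorem~\ref{main} follows, again with finitely many vertices. Every operator on
$\mathcal H_S$ is a polynomial in $\mathbf S$, so this also covers the truncated
oscillators of Ref.~\cite{II95}.

Returning to (\ref{H}), we show that neither the degree of $K$ nor its
non-Hermitian part is an accident of the construction.

\begin{proposition}\label{opt}
Let $S^1,S^2,S^3$ be Hermitian polynomials in finitely many Bose operators of one
site, not all zero, which obey the spin commutation relations.

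(a) For $x\neq y$ and $J_{xy}\neq0$, the term $\mathbf S_x\cdot J_{xy}\mathbf S_y$
has degree at least four, even after on-site terms are added.

(b) There is no Hermitian polynomial $G$ such that, for every real $h$, some
self-adjoint extension of $G-hS^3$ satisfies
$\Sp e^{-(G-hS^3)}=c\,\Sp_Se^{hS^3}$ with a finite constant $c$ independent of $h$.
\end{proposition}

\begin{proof}
(a) Suppose a nontrivial linear combination of the components has degree at most
one. Taking its Hermitian or anti-Hermitian part and rotating the axes, we may
assume that it is $S^3$. The commutator with $S^3$ then lowers degrees, so
$[S^3,S^\pm]=\pm S^\pm$ forces $S^\pm=0$ and hence $S^3=0$, a contradiction. The
components are thus linearly independent modulo polynomials of degree at most one.
It follows that $\mathbf S_x\cdot J_{xy}\mathbf S_y$ contains a monomial of degree
at least two on each of the two sites.

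(b) For a normalized finite-particle vector, Jensen's inequality gives
\[
e^{h\langle S^3\rangle-\langle G\rangle}\le\Sp e^{-(G-hS^3)}\le c\,D_0\,e^{S|h|}.
\]
Letting $h\to\pm\infty$ we find $|\langle S^3\rangle|\le S$. By truncation the bound
extends to coherent states. The normal symbol of $S^3$ is then a bounded
polynomial, so $S^3$ is constant. This was excluded in (a).
\end{proof}

\section{Functional integral and diagram series for thermodynamic quantities}

In the customary notation Theorem~\ref{main} reads
\[
\Sp_Se^{-\beta H}=\int D\bar\varphi\,D\varphi\,
\exp\Bigl[-\int_0^1d\tau\Bigl(\sum_x\bar\varphi_x\partial_\tau\varphi_x
+K(\bar\varphi,\varphi)\Bigr)\Bigr].
\]
Here $\varphi_x$ collects the ten periodic complex fields of a site, and
$K(\bar\varphi,\varphi)$ is the quartic normal symbol of (\ref{K}). There is no
Lagrange multiplier and no Grassmann field. We use the integral only as a notation
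for the trace and its diagram expansion, and we now give that expansion a precise
meaning.

Choose a reference Hamiltonian $K_0$. It may contain hopping, anomalous pair terms
and linear terms, so Bogoliubov Hamiltonians with a condensate are allowed if they
have a gap. Put $V=K-K_0$. In the product on the left of (\ref{corr}), replace $K$
by $K_0$ and insert $V$ at the imaginary times $\tau_1,\dots,\tau_N$. Call the
result $\Pi_0(\tau)$, and let
\[
\Gamma_N=(-1)^N\int_{0<\tau_1<\dots<\tau_N<1}\Sp\Pi_0(\tau)\,d^N\tau .
\]
By Wick's theorem, $\Gamma_N/\Sp e^{-K_0}$ is the finite sum of all Feynman diagrams
of order $N$, connected or not. Their lines are the propagators of $K_0$, and their
internal vertices have at most four legs.

\begin{theorem}\label{borel}
Let $K_0$ have gap parameter $\kappa$, and let $U\ge\beta J+80/\kappa$. The series
$\mathcal B(v)=\sum_N\Gamma_Nv^N/N!$ converges near $v=0$ and continues analytically
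to a neighbourhood of the positive axis. Moreover,
\[
\int_0^\infty e^{-v}\mathcal B(v)\,dv
=\Sp_S\bigl(e^{-s_0\beta H}O_1e^{-s_1\beta H}\cdots O_qe^{-s_q\beta H}\bigr),
\]
and the integral converges absolutely.
\end{theorem}

Borel summation of quartic bosonic perturbations goes back to Ref.~\cite{GGS}; for
thermal Bose gases see Ref.~\cite{FKSS}. What must be shown here is that the
non-Hermitian terms are harmless and that the summation reaches the value
$\lambda=1$, where the cancellation takes place. We use the Nevanlinna--Sokal
theorem~\cite{Sokal} in the following form. Suppose $F$ is analytic in the disc
$|\lambda|^2<R\re\lambda$ and satisfies there
\begin{equation}\label{rem}
\Bigl|F(\lambda)-\sum_{N'<N}\Gamma_{N'}\lambda^{N'}\Bigr|
\le C^{N+1}N!\,|\lambda|^N,\qquad N\ge0 .
\end{equation}
Then $\mathcal B$ converges near zero, continues to a neighbourhood of $[0,\infty)$,
is $O(e^{v/R})$ on that axis, and
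$F(\lambda)=\lambda^{-1}\int_0^\infty e^{-v/\lambda}\mathcal B(v)\,dv$ in the disc.
The remainder will be estimated with a scale of weighted norms, in the manner of
Ovsyannikov's method for the Cauchy problem.

\begin{proof}[Proof of Theorem~\ref{borel}]
We may assume $q\ge1$, inserting the identity if necessary. Take $R$ and $\gamma$
from Lemma~\ref{stab}, and consider the entire functions
\[
F_L(\lambda)=\Sp\bigl(E_{\lambda,L}(s_0)O_1\cdots O_qE_{\lambda,L}(s_q)\bigr).
\]
Duhamel's formula for matrices gives
\begin{equation}\label{duh}
\frac1{N!}\frac{d^NF_L}{d\lambda^N}
=(-1)^N\int_{0<\tau_1<\dots<\tau_N<1}\Sp\Pi_{\lambda,L}(\tau)\,d^N\tau .
\end{equation}
Here $\Pi_{\lambda,L}$ is a product of factors $E_{\lambda,L}$ of total duration $1$,
separated by the $q$ observables and $N$ copies of $V$.

A polynomial $O$ of degree $\ell$ is bounded relative to $(\N+1)^{\ell/2}$. Hence,
for $0<\delta\le a\le2\gamma$, the operator
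$e^{(a-\delta)\N}Oe^{-a\N}=O^{(a-\delta)}e^{-\delta\N}$ is compact, and
\begin{equation}\label{loss}
\|O\|_{a\to a-\delta}\le C_O\,\delta^{-\ell/2}.
\end{equation}
Read $\Pi_{\lambda,L}$ from right to left, starting with the weight $a=\gamma/2$. At
each factor $E_{\lambda,L}(s)$ raise $a$ by $\gamma s$, using (\ref{gain}). At each of
the $N+q$ insertions lower it by $\delta=\gamma/[2(N+q)]$, using (\ref{loss}). The
weight stays in $[0,3\gamma/2]$ and ends at $\gamma$. Since $V$ has degree four,
\[
|\Sp\Pi_{\lambda,L}|\le\Sp(e^{-\gamma\N/2})\,
\|\Pi_{\lambda,L}\|_{\gamma/2\to\gamma}\le C^{N+1}(N+q)^{2N+\ell_0},
\]
where $2\ell_0$ is the total bosonic degree of the observables. The bound is uniform
in $L$, $\tau$ and $\lambda$ in the closed disc. The simplex in (\ref{duh}) has volume
$1/N!$, and $N^N\le e^NN!$. So (\ref{duh}) is at most $C^{N+1}N!$ in absolute value,
with a larger $C$. Taylor's formula along the segment from $0$ to $\lambda$ now proves
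(\ref{rem}) for $F_L$ and its own Taylor coefficients, uniformly in $L$.

It remains to remove the cutoff. For $\lambda=1$ we know that
$E_{\lambda,L}(s)\to e^{-sK_\lambda}$ strongly. The same holds for $\lambda=0$, because
the finite-particle vectors are analytic vectors of $K_0$ and thus form a core. For
these two values of $\lambda$, write $e^{\gamma\N}\Pi_{\lambda,L}e^{-\gamma\N/2}$ as the
product of the weighted factors used above. The weighted semigroups are uniformly
bounded and their matrix elements converge, so they converge weakly. They are separated
by fixed compact operators, so the whole product converges weakly. Its trace against
the trace class operator $e^{-\gamma\N/2}$ therefore converges. Consequently $F_L(1)$
tends to the left side of (\ref{corr}). By dominated convergence in (\ref{duh}), the
Taylor coefficients of $F_L$ at zero tend to $\Gamma_N$.

By Montel's theorem a subsequence of $F_L$ converges in the open disc to an analytic
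function $F$, and $F$ satisfies (\ref{rem}). The point $\lambda=1$ is interior because
$R>1$. The Nevanlinna--Sokal theorem at $\lambda=1$ and Theorem~\ref{main} complete the
proof.
\end{proof}

We close with the question of Long Range Order. Denote by $\langle\cdot\rangle_K$ the
normalized average with the weight $e^{-K}$. On every finite lattice
Theorem~\ref{main} gives
\[
\langle S_x^+S_y^-\rangle=\sum_{f,f'}\bigl\langle
b^\dagger_{x\uparrow f}b_{x\downarrow f}\,
b^\dagger_{y\downarrow f'}b_{y\uparrow f'}\bigr\rangle_K .
\]
These four terms replace the double infinite series of Ref.~\cite{II98}. If $J$ stays
bounded as the lattice grows, the same $G$ serves for all volumes. Magnetic order is
then exactly the long range order of the bilinear
$\sum_fb^\dagger_{\uparrow f}b_{\downarrow f}$. The average of a single $b$ vanishes,
since each $n_x$ is conserved. Theorem~\ref{borel} shows that one may nevertheless start
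from a mean field which violates these local conservation laws: the summed diagrams
remove all its unphysical fluctuations. That theorem is a finite-volume statement. Its
remainder bounds are not uniform in the volume, and since $U$ is not small, we make no
claim about the accuracy of low orders.

\end{document}
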